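# Exact contraction factors for all splitting methods, and the impossibility of semidefinite interpolation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryu, Taylor, Bergeling and Giselsson proved that a semidefinite program (SDP) gives the exact contraction factor of one Davis–Yin step in dimension at least 4. Their guarantee is lost when an operator is evaluated more than once, because interpolation conditions are unavailable for classes such as the monotone Lipschitz operators. We prove exactness for every fixed-coefficient method built from evaluations and resolvents, however often each operator is used. For Davis–Yin splitting we lower the dimension to 3, which is optimal. We also show that the missing interpolation conditions have no semidefinite representation for ten or more points, and that deciding interpolability is coNP-hard.

## 1. Previous results

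Following Drori and Teboulle [9], the authors of [1] studied the worst-case Lipschitz constant, or *contraction factor*, of the Davis–Yin operator

$$T=I-\theta J_{\alpha B}+\theta J_{\alpha A}(2J_{\alpha B}-I-\alpha CJ_{\alpha B}),\qquad J_A=(I+A)^{-1}.$$

Each operator satisfies some combination of strong monotonicity, cocoercivity and Lipschitz continuity. Their main theorem [1, §3.1] says that a $4\times4$ SDP computes this factor exactly when $\dim\mathcal H\ge4$.

The proof uses two-point interpolation. Pairwise inequalities fail to characterize interpolation already at three points [1, §2.2]. Hence, as noted in [1, §3.4], the guarantee is lost for methods such as extragradient, forward–backward–forward and forward–reflected–backward.

The other exactness results known to me fall into two groups.

* **Each operator is used once.** Examples are resolvent splittings [3] and Douglas–Rachford with relaxed resolvents [4]. Lee, Yi and Ryu [2] express the Davis–Yin factor by complex scalars under an additional "arc property". They observe, by comparison with the SDP, that their formula can fail without it.
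* **The class has known interpolation conditions.** Examples are smooth strongly convex functions [6] and extragradient with a cocoercive operator [5].

Interpolation for combined classes is recorded as open in [7]. Rubbens, Hendrickx and Taylor [8] obtain stronger necessary conditions in semidefinite form, without establishing sufficiency.

## 2. New results

### Classes

Let $\mathcal H$ be a real Hilbert space of dimension $d$, with $1\le d\le\infty$. In each class below, the difference $(x,u)$ of any two graph points satisfies $q(x,u)\ge0$.

| Class | Form $q(x,u)$ |
|---|---|
| $\mathcal M_\mu$: maximal $\mu$-strongly monotone, $\mu\ge0$ | $\langle x,u\rangle-\mu\Vert x\Vert^2$ |
| $\mathcal C_\beta$: $\beta$-cocoercive on $\mathcal H$, $\beta>0$ | $\langle x,u\rangle-\beta\Vert u\Vert^2$ |
| $\mathcal L_L$: $L$-Lipschitz on $\mathcal H$, $L>0$ | $L^2\Vert x\Vert^2-\Vert u\Vert^2$ |
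| $\partial\mathcal F_{\mu,L}$: subdifferentials of closed proper $\mu$-strongly convex $L$-smooth functions, $0\le\mu<L\le\infty$ | $\langle u-\mu x,\ x-u/L\rangle$ |

A *class* means either $\partial\mathcal F_{\mu,L}$ or a finite intersection of classes of the first three types. An intersection carries the forms of all its factors. Every form is concave in $u$.

Let $\Lambda$ be the open interval of real $c$ with $q(1,c)>0$ for all forms of the class. We assume $\Lambda\neq\emptyset$. The only nonempty classes this excludes consist of maps $\mu I+\text{const}$. These act linearly on differences and can be absorbed into the method.

### Methods

A *method* has inputs $z=(z_1,\dots,z_n)\in\mathcal H^n$ and makes $m$ calls to operators $A_j$, each ranging over a class $\mathcal Q_j$. Call $k$ finds the unique pair with

$$u_k\in A_{j(k)}x_k,\qquad x_k+\alpha_ku_k=w_k,$$

where $w_k$ is a fixed real linear combination of $z_1,\dots,z_n,u_1,\dots,u_{k-1}$. There are two kinds of call.

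* An evaluation has $\alpha_k=0$. It is allowed when the forms of the class imply $\|u\|\le \text{const}\cdot\|x\|$.
* A resolvent has $\alpha_k>0$. It is allowed when they imply $\langle x,u\rangle\ge0$.

The resulting vector $v=(z,u_1,\dots,u_m)$ is a *run*. The output is $Tz=o(v)$, a fixed tuple of linear combinations. We regard $w_k$ and $x_k=w_k-\alpha_ku_k$ as linear forms in $v$.

Call $k$ is *redundant* if $w_k=x_l+\alpha_ku_l$ identically for an earlier call $l$ to the same operator. It then returns $(x_l,u_l)$ and can be deleted without changing $T$. We assume that all redundant calls have been deleted.

This framework covers any finite number of iterations of the methods named in Section 1, with prescribed step sizes. Define

$$\rho=\sup_{A_j\in\mathcal Q_j}\operatorname{Lip}(T),\qquad 
\mathcal V=\{v\in\mathcal H^{n+m}: q(x_k,u_k)\ge0\text{ for all }k\text{ and all forms }q\text{ of }\mathcal Q_{j(k)}\}.$$

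The problem

$$\text{maximize }\|o(v)\|^2\quad\text{subject to}\quad \|z\|^2=1,\quad q(x_k,u_k)\ge0\ \ \text{for all }k,q \tag{1}$$

is linear in the Gram matrix $G$ of $v$. We read it as an SDP over $G\in\mathbb S_+^{n+m}$. It has no class inequalities linking different calls, even calls to the same operator.

**Theorem 1.** *For every method:*

(a) *The differences of two runs with the same operators form a dense subset of $\mathcal V$.*

(b) *$\rho^2$ equals the value of (1) with the added constraint $\operatorname{rank}G\le d$. This constraint can be dropped whenever $(d+1)(d+2)>4m+2$.*

(c) *In particular, the Davis–Yin SDP is exact for $d\ge3$. It is not always exact for $d=2$.*

Part (b) removes the one-evaluation restriction of [1]. It shows that dimension about $2\sqrt m$ suffices, independently of $n$.

### Interpolation

The intersections that do not reduce to a single basic class are the following *mixed classes*:

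1. $\mathcal M_\mu\cap\mathcal L_L$ with $0\le\mu<L$;
2. $\mathcal M_\mu\cap\mathcal C_\beta$ with $0<\mu<1/\beta$;
3. $\mathcal M_\mu\cap\mathcal C_\beta\cap\mathcal L_L$ with $0<\mu<L<1/\beta$;
4. $\mathcal C_\beta\cap\mathcal L_L$ with $L<1/\beta$.

Let $\operatorname{Int}_N(\mathcal Q)$ be the set of Gram matrices of $(x_1,\dots,x_N,Ax_1,\dots,Ax_N)$, over all points, all $A\in\mathcal Q$ and all Hilbert spaces. A *spectrahedral shadow* is a linear image of the solution set of a finite linear matrix inequality.

**Theorem 2.** *Let $\mathcal Q$ be any mixed class.*

(a) *For $N\ge10$, $\operatorname{Int}_N(\mathcal Q)$ is not a spectrahedral shadow.*

(b) *If the parameters of $\mathcal Q$ are rational, it is coNP-hard to decide whether given rational pairs $(x_i,u_i)$ are interpolated by an operator in $\mathcal Q$. The dimension and the number of pairs are part of the input.*

Thus no semidefinite strengthening of the pairwise inequalities is an exact interpolation condition, whatever its size and however many auxiliary variables it uses. For the three basic operator classes, the pairwise inequalities are exact [1, §2.1]. Theorem 2 therefore determines which classes of [1] have semidefinite interpolation conditions for all $N$.

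## 3. Proof of Theorem 1

The idea is to find a run whose calls occur at distinct points, and then prescribe the derivative at each point independently.

Fix a class. Call a bounded linear map $M$ *strict* if, for some $\eta>0$, we have $q(h,Mh)\ge\eta\|h\|^2$ for all $h$ and all forms $q$. For $\partial\mathcal F_{\mu,L}$ we also require $M$ to be self-adjoint. Strict maps form a convex open set, relative to the self-adjoint maps in that last case.

A smooth map $A:\mathcal H\to\mathcal H$ whose derivatives are all strict belongs to the class. Indeed, Jensen's inequality gives

$$q\big(h,A(x+h)-Ax\big)\ge\int_0^1q\big(h,DA(x+sh)h\big)\,ds\ge0,$$

and continuous monotone maps on $\mathcal H$ are maximal. In the subdifferential case, $A$ is the gradient of a function whose Hessians have spectrum in $(\mu,L)$.

**Lemma 3.** *Every $v\in\mathcal V$ is a limit of vectors satisfying $u_k=M_kx_k$ for all $k$, with each $M_k$ strict.*

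*Proof.* We first show that if $q(x,u)>0$ for all forms, then $u=Mx$ for a strict $M$. Note that $x\ne0$, since $q(0,u)\le0$. If $u$ is parallel to $x$, use a scalar.

Otherwise, for intersection classes, use the construction of [1, §2.3]. On $\operatorname{span}(x,u)$, let $M$ be the scaled rotation taking $x$ to $u$. On the orthogonal complement, let $M=cI$ with $c\in\Lambda$. On the plane, $q(h,Mh)=q(x,u)\|h\|^2/\|x\|^2$, so $M$ is strict.

For $\partial\mathcal F_{\mu,L}$ we may assume $L<\infty$, because a strict inequality for $L=\infty$ persists for large finite $L$. With $c=(L+\mu)/2$, the inequality reads $\|u-cx\|<\frac{L-\mu}{2}\|x\|$. Take

$$M=cI+\frac{\|u-cx\|}{\|x\|}U,$$

where $U$ is a reflection taking $x$ to the direction of $u-cx$.

Now construct $v^i\to v$ call by call, keeping $z$ fixed. At call $k$, the earlier choices give $w_k^i\to w_k$.

If $w_k=0$, then $x_k=u_k=0$. Take $M_k=cI$ with $c\in\Lambda$, and $x_k^i=w_k^i/(1+\alpha_kc)$.

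If $w_k\ne0$, approximate $(x_k,u_k)$ by pairs $(\hat x^i,\hat u^i)$ satisfying all inequalities strictly:

* When $x_k\ne0$, move $u_k$ slightly towards $cx_k$ and use concavity.
* When $x_k=0$, we have $u_k\neq0$. Every form must then be of the type $\langle x,u\rangle-\mu\|x\|^2$, and $(u_k/i,u_k)$ works for large $i$.

Both $\hat x^i+\alpha_k\hat u^i$ and $w_k^i$ tend to $w_k\neq0$. So there are positive multiples $O^i\to I$ of orthogonal maps taking the first to the second. Put $(x_k^i,u_k^i)=(O^i\hat x^i,O^i\hat u^i)$. This pair satisfies the strict inequalities, so it comes from a strict map. ∎

**Lemma 4.** *There is $\bar v\in\mathbb R^{n+m}$ such that any two calls $k\ne l$ to the same operator satisfy $\bar x_k\ne\bar x_l$ and $(\bar u_k-\bar u_l)/(\bar x_k-\bar x_l)\in\Lambda$, where $\Lambda$ is the interval of that operator's class.*

*Proof.* Let $U_k\subset\mathbb R^{n+k}$ be the open set where these conditions hold for the first $k$ calls. We have $U_0=\mathbb R^n$. Suppose $U_{k-1}\ne\emptyset$.

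Call $k$ is not redundant. By avoiding finitely many hyperplanes, we can therefore choose a point of $U_{k-1}$ with $w_k\ne x_l+\alpha_ku_l$ for every earlier call $l$ to the same operator.

Interpolate those earlier pairs by a piecewise linear $\phi:\mathbb R\to\mathbb R$ with slopes in $\Lambda$. The equation $x+\alpha_k\phi(x)=w_k$ has a solution, since $\Lambda\subset(0,\infty)$ if $\alpha_k>0$. The solution differs from every such $x_l$. Setting $u_k=\phi(x)$ gives a point of $U_k$. ∎

The next lemma uses a logarithmic cutoff. This is a classical device for changing a derivative slowly across scales; compare John [11].

**Lemma 5.** *Fix $\bar v$ from Lemma 4, a unit vector $e\in\mathcal H$ and any strict maps $M_1,\dots,M_m$. There are $A_j\in\mathcal Q_j$ such that, for all $k$ and all sufficiently small $h$,*

$$A_{j(k)}(\bar x_ke+h)=\bar u_ke+M_kh.$$

*Proof.* Treat each operator separately, and fix $c\in\Lambda$. The slopes between consecutive nodes lie in the open interval $\Lambda$. Hence there is a smooth $\phi$ with $\phi(\bar x_k)=\bar u_k$, with $\phi'\in\Lambda$ everywhere, and with $\phi'=c$ near each node. Define

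$$A^0(se+y)=\phi(s)e+cy\qquad(y\perp e).$$

Its derivatives are strict. For some $r>0$ it equals $\bar u_ke+ch$ on the disjoint balls $\{\bar x_ke+h:\|h\|\le r\}$.

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,-1]$ and to 0 on $[0,\infty)$. For $0<\eta<1$, put $\chi(h)=\zeta(\eta\log(\|h\|/r))$ and $\chi(0)=1$. Uniformly in $h$,

$$\|h\|\,\|\nabla\chi\|+\|h\|^2\|\nabla^2\chi\|=O(\eta).$$

On the $k$th ball, add $\chi(h)(M_k-cI)h$ to $A^0$. In the subdifferential case, add instead the gradient of $\frac12\chi(h)\langle(M_k-cI)h,h\rangle$.

In both cases the new derivative is $(1-\chi)cI+\chi M_k+O(\eta)$. The segment from $cI$ to $M_k$ is a compact subset of the open set of strict maps, so this derivative is strict for small $\eta$. Finally, $\chi=1$ near $h=0$. ∎

**Proof of (a).** Differences of runs lie in $\mathcal V$. Conversely, take $v$ with $u_k=M_kx_k$ as in Lemma 3, and take the operators of Lemma 5. Both $\bar ve$ and $\bar ve+sv$ are runs for small $s>0$. Replacing each $A_j$ by $s^{-1}A_j(s\,\cdot)$ preserves its class and makes the difference exactly $v$. ∎

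**Proof of (b).** The first assertion follows from (a) and homogeneity. The feasible set of (1) is compact, because the constraints give $\|u_k\|\le\text{const}\cdot\|w_k\|$.

Let $G^*$ be optimal without the rank constraint. Write $G_k$ for the $2\times2$ Gram matrix of $(x_k,u_k)$, which is linear in $G$. Consider all $G\succeq0$ with $\|z\|^2=1$ such that, for each $k$,

$$G_k\in\mathbb R\,G_k^*\ \text{ if }G_k^*\ne0,\qquad \operatorname{tr}G_k=0\ \text{ if }G_k^*=0.$$

These are at most $2m+1$ linear equations. Each $G_k$ is then a nonnegative multiple of $G_k^*$, so every such $G$ is feasible for (1). This compact convex set contains $G^*$, so one of its extreme points is optimal.

The Barvinok–Pataki bound [10] states that an extreme point of the positive semidefinite cone cut by $s$ affine equations has rank $r$ with $r(r+1)/2\le s$. Hence $r(r+1)\le4m+2<(d+1)(d+2)$, and $r\le d$. ∎

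**Proof of (c).** Davis–Yin has $m=3$, so $d\ge3$ suffices.

For sharpness, take $\alpha=\theta=1$, $A\in\mathcal M_1$ and $B,C\in\mathcal M_0\cap\mathcal L_1$. Write $(x,a)$, $(p,b)$, $(p,c)$ for the differences at the calls to $A$, $B$, $C$. Then $z=p+b$ and $x+a=p-b-c$, and the output is $b+x$. Expanding gives

$$\begin{aligned}\tfrac56\|p+b\|^2-\|b+x\|^2={}&2\langle x,a-x\rangle+3\big\|x-\tfrac{p-c}3\big\|^2+\tfrac53\langle p,b\rangle+\tfrac23\langle p,c\rangle\\&+\tfrac16(\|p\|^2-\|b\|^2)+\tfrac13(\|p\|^2-\|c\|^2).\end{aligned}$$

Every term on the right is nonnegative. For $z\ne0$ they all vanish exactly when, up to scaling,

$$\|p\|=\|b\|=\|c\|=1,\qquad p\perp b,c,\qquad \langle b,c\rangle=-\tfrac23,\qquad x=\tfrac{p-c}{3}.$$

Such $p,b,c$ exist in $\mathbb R^3$ and are linearly independent. So the SDP has value $5/6$, while compactness gives $\rho^2<5/6$ for $d=2$. ∎

## 4. Three consequences

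**Corollary 6.** *Let $d\ge2$.*

(i) *For the extragradient map $I-\gamma A(I-\alpha A)$, with $\alpha,\gamma>0$ and $A\in\mathcal M_\mu\cap\mathcal L_L$,*

$$\rho^2=(1+\alpha\gamma L^2)^2-2\gamma\mu(1+\alpha\gamma L^2)+\gamma^2L^2.$$

(ii) *For $N$ Davis–Yin steps with the same operators and any parameters $\alpha_i,\theta_i>0$, the exact contraction factor is the product of the $N$ one-step factors.*

(iii) *For Douglas–Rachford splitting ($C=0$) with any two monotone classes, $\rho_\star(\alpha)=\inf_{0<\theta<2}\rho(\alpha,\theta)$ is quasiconvex in $\alpha$.*

Part (iii) answers the unimodality question of [1, §5] for Douglas–Rachford splitting.

*Proof.* (i) Since $m=2$, we may take $\mathcal H=\mathbb C$. Then $\rho$ is the maximum of $|1-\gamma b(1-\alpha a)|$ over $\operatorname{Re}a,\operatorname{Re}b\ge\mu$ and $|a|,|b|\le L$. The square of this expression is

$$1-2\gamma\operatorname{Re}b+2\alpha\gamma\operatorname{Re}(ab)+\gamma^2|b|^2|1-\alpha a|^2.$$

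Every term is maximal at $a=\bar b=\mu+i\sqrt{L^2-\mu^2}$.

(ii) No call is redundant, because each argument after the first involves the output of the immediately preceding call, which is to a different operator. The constraints are invariant under scaling and orthogonal maps. We can therefore concatenate one-step maximizers into an element of $\mathcal V$ attaining the product, and Theorem 1 applies. The reverse inequality is immediate.

(iii) Again take $\mathcal H=\mathbb C$. By Lemma 3 it suffices to let the two calls act by complex scalars $a,b$ satisfying their class inequalities strictly. In particular $\operatorname{Re}(a+b)>0$. The output is $(1-1/\omega)z$, where

$$\omega=\frac{r+s(a+b)+t\,ab}{a+b},\qquad (r,s,t)=\frac1\theta\Big(\frac1\alpha,1,\alpha\Big).$$

For $0<\tau<1$, the set $\{\omega:|\omega-1|\le\tau|\omega|\}$ is a disc. Let $K$ be the set of real triples with $s>1/2$ for which $\omega$ lies in this disc for all such $a,b$. Then $K$ is convex and contains $(0,1,0)$.

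Suppose $\alpha_1<\alpha<\alpha_2$ and $\rho_\star(\alpha_1),\rho_\star(\alpha_2)<\tau$. This gives two triples in $K$. Some convex combination of them has $t/r=\alpha^2$, and it satisfies $s\le\sqrt{rt}$ by concavity.

Move this point towards $(0,1,0)$ until $s=\sqrt{rt}$. The ratio $t/r$ is unchanged and the point stays in $K$. It is now the triple of the parameters $(\alpha,1/s)$, so $\rho_\star(\alpha)\le\tau$. Finally, $\rho_\star\le1$ everywhere, by letting $\theta\to0$. ∎

## 5. Proof of Theorem 2

Let $\Sigma\subset\mathbb R^n$ be the standard simplex. A symmetric matrix $P$ is *copositive* if $\lambda^TP\lambda\ge0$ on $\Sigma$. We encode copositivity of $n\times n$ matrices by interpolation at $2n$ points. Copositivity also appears in [8], as a way to express necessary conditions. The main work here is the converse construction in Proposition 8.

### 5.1 Normalization

For $\kappa>0$, let $\mathcal K_\kappa$ consist of the maps $F:\mathcal H\to\mathcal H$ whose graph differences $(h,g)$ satisfy

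$$\langle h,g\rangle\ge0,\qquad\langle h-g,\ g+\kappa h\rangle\ge0. \tag{2}$$

The second inequality places $g$ in the ball with diameter $[-\kappa h,h]$. Hence $F$ is Lipschitz and maximal monotone, and $\langle h-g,h\rangle\ge0$.

After an invertible linear change of $(x,u)$, every mixed class satisfies

$$\mathcal K_\kappa\subset\mathcal Q\subset\mathcal K_{\kappa'}\quad\text{for some }\kappa,\kappa'>0. \tag{3}$$

For classes 1–3, let $\ell$ be the least of the bounds $L,1/\beta$ that are present, and replace $u$ by $(u-\mu x)/(\ell-\mu)$. The balls with diameters $[-Lh,Lh]$ and $[0,h/\beta]$ become balls with diameters $[-\kappa_ih,\tau_ih]$, where $\kappa_i>0$ and $\min_i\tau_i=1$. This gives (3).

For class 4, replace $(x,u)$ by $(x-\beta u,(1/L-\beta)u)$. Its two inequalities become (2) with $\kappa=(1-\beta L)/(1+\beta L)$. Full domains are preserved, by Banach's fixed-point theorem in one direction and Minty's surjectivity theorem in the other.

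These changes act linearly on Gram matrices, and they are rational when the parameters are. We may therefore assume (3).

### 5.2 Interpolation implies copositivity

Consider data $(x_i^\pm,u_i^\pm)_{i=1}^n$ satisfying

$$\langle x_i^+-x_j^+,u_i^+-u_j^+\rangle=\langle x_i^--x_j^-,u_i^--u_j^-\rangle=0\quad\text{for all }i,j. \tag{4}$$

Put $h_i=x_i^+-x_i^-$ and $g_i=u_i^+-u_i^-$. Let $\Pi$ be the symmetric part of the matrix $(\langle h_i-g_i,h_j\rangle)_{i,j}$. Both (4) and $\Pi$ are linear in the Gram matrix of the data.

**Lemma 7.** *If $F\in\mathcal K_{\kappa'}$ interpolates data satisfying (4), then $\Pi$ is copositive.*

*Proof.* Fix $\lambda\in\Sigma$ and one sign, which we omit. Put $\bar x=\sum\lambda_ix_i$ and $\bar u=\sum\lambda_iu_i$. For every $x$,

$$\langle x-\bar x,Fx-\bar u\rangle=\sum_i\lambda_i\langle x-x_i,Fx-u_i\rangle-\frac12\sum_{i,j}\lambda_i\lambda_j\langle x_i-x_j,u_i-u_j\rangle\ge0.$$

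Maximality gives $F\bar x=\bar u$. Using both signs, $(h,g)=(\sum\lambda_ih_i,\sum\lambda_ig_i)$ is a graph difference of $F$. Thus $\lambda^T\Pi\lambda=\langle h-g,h\rangle\ge0$. ∎

### 5.3 Strict copositivity implies interpolation

Let $R=10^6$. For a symmetric $n\times n$ matrix $Q$ and $\delta,\varepsilon>0$, put $D=(1-\varepsilon\delta)I-\varepsilon Q$. Define data in $\mathbb R\times\mathbb R^n\times\mathbb R^n$ by

$$x_i^\pm=(\pm R,\ e_i/\varepsilon,\ \pm e_i),\qquad u_i^\pm=\big(\pm(1-\varepsilon\delta)R,\ -\varepsilon De_i,\ \pm De_i\big). \tag{5}$$

Direct substitution shows that (4) holds and that

$$\Pi=4\varepsilon\,(Q+\delta I+\delta R^2\mathbf 1\mathbf 1^T). \tag{6}$$

**Proposition 8.** *For each $\kappa>0$ there is a constant $K$, independent of $n$, with the following property. Suppose $\|Q\|\le1$, $0<\delta\le1$, $\lambda^TQ\lambda\ge\delta$ on $\Sigma$, and $0<\varepsilon\le2^{-K/\delta}$. Then some $F\in\mathcal K_\kappa$ interpolates (5).*

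*Proof.* Write points as $p=(t,\lambda,w)$. Dots denote derivatives along an arbitrary line. All maps below are Lipschitz, so these derivatives exist almost everywhere on the line, and inequalities for them can be integrated.

**Step 1: a monotone map that is degenerate on two simplices.** Let $P_\pm=\{(\pm R,\lambda,\pm\lambda):\lambda\in\Sigma\}$, and define

$$\nu(\lambda)=\lambda-\operatorname{Proj}_\Sigma\lambda,\qquad a_\pm(p)=\|(t\mp R,\ \nu(\lambda),\ w\mp\lambda)\|,\qquad a=\min(a_+,a_-).$$

Then $a_\pm$ vanishes exactly on $P_\pm$, and $\|w\|\le1+\sqrt2\,a$. Set

$$\vartheta(s)=\min\{\tfrac\pi2,\tfrac18\log(1+s)\},\qquad b=\cos\vartheta(a_+)-\cos\vartheta(a_-),$$

$$\Omega(p)=\big(t,\ \lambda+\nu(\lambda)-2b(p)w,\ w\big).$$

Since $R/2>e^{4\pi}$, the two terms of $b$ are supported in $t>R/2$ and $t<-R/2$ respectively. In particular $|b|=\cos\vartheta(a)$. On the support of $b$, the norm $\|w\|$ is bounded by an absolute constant. So $\Omega$ is Lipschitz with an absolute constant.

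The map $\nu$ is firmly nonexpansive, so $\langle\dot\nu,\dot\lambda\rangle\ge\|\dot\nu\|^2$. Therefore

$$\langle\dot\Omega,\dot p\rangle\ge E^2-2\dot b\,\langle w,\dot\lambda\rangle,\qquad E^2:=\dot t^2+\|\dot\nu\|^2+\|\dot w-b\dot\lambda\|^2+(1-b^2)\|\dot\lambda\|^2.$$

For $t>-R/2$ we have $b=\cos\vartheta(a_+)\in[0,1]$, and hence $(1-b)^2\le1-b^2$. Writing $\dot w-\dot\lambda=(\dot w-b\dot\lambda)-(1-b)\dot\lambda$ gives

$$|\dot a_+|^2\le\dot t^2+\|\dot\nu\|^2+\|\dot w-\dot\lambda\|^2\le2E^2.$$

It follows that

$$2|\dot b|\,\|w\|\,\|\dot\lambda\|\le2\cdot\frac{\sqrt{1-b^2}\,\sqrt2E}{8(1+a_+)}\cdot\sqrt2(1+a_+)\|\dot\lambda\|\le\frac{E^2}2.$$

The region $t<R/2$ is symmetric. Since $E^2\ge(1-|b|)\|\dot p\|^2$, we obtain

$$\langle\dot\Omega,\dot p\rangle\ge\tfrac12\big(1-\cos\vartheta(a)\big)\|\dot p\|^2. \tag{7}$$

**Step 2: a perturbation that encodes $Q$.** Fix a smooth, odd, nondecreasing function $\sigma$ with $\sigma=1$ on $[1/2,\infty)$. Choose a smooth logarithmic cutoff $\chi(\lambda,w)\in[0,1]$ that equals 1 on the ball of radius 3, vanishes outside radius $3e^{4/\delta}$, and satisfies $\|(\lambda,w)\|\,\|\nabla\chi\|\le\delta/2$. Define

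$$W(p)=\chi(\lambda,w)\,\sigma\big(\langle Q\lambda,w\rangle/\delta\big)\,(0,-Qw,Q\lambda).$$

The maps $W$ and $\Omega$ have a common Lipschitz constant $C$ with $1\le C\le2^{O(1/\delta)}$, uniformly in $n$ and $Q$. We need two further properties of $W$.

First, suppose $a_\pm<\delta/10$, and let $\lambda_0=\operatorname{Proj}_\Sigma\lambda$. Then $\|\lambda-\lambda_0\|\le a_\pm$ and $\|w\mp\lambda_0\|\le2a_\pm$. Hence $\chi=1$ and

$$\pm\langle Q\lambda,w\rangle\ge\lambda_0^TQ\lambda_0-4a_\pm>\delta/2.$$

Thus

$$W=\pm(0,-Qw,Q\lambda)\quad\text{and}\quad\langle\dot W,\dot p\rangle=0\qquad\text{where }a_\pm<\delta/10. \tag{8}$$

Second, along a line with $\dot\lambda=0$,

$$\langle\dot W,\dot p\rangle=\frac{\chi\sigma'}{\delta}\langle Q\lambda,\dot w\rangle^2+\sigma\,\langle\nabla_w\chi,\dot w\rangle\langle Q\lambda,\dot w\rangle\ge-\frac\delta2\|\dot p\|^2. \tag{9}$$

**Step 3: the interpolant and its monotonicity.** Assume $\varepsilon\le1/2$, and put

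$$\Omega_\varepsilon=(1-\varepsilon\delta)\Omega-\varepsilon W,\qquad S=\operatorname{diag}(1,\varepsilon I,I),\qquad F=S\circ\Omega_\varepsilon\circ S.$$

Where $a<\delta/10$, (7) and (8) give $\langle\dot\Omega_\varepsilon,\dot p\rangle\ge0$. Elsewhere $1-\cos\vartheta(a)\ge c_0\delta^2$ for an absolute $c_0>0$, so

$$\langle\dot\Omega_\varepsilon,\dot p\rangle\ge(c_0\delta^2/4-\varepsilon C)\|\dot p\|^2.$$

Therefore $\Omega_\varepsilon$, and with it $F$, is monotone if $\varepsilon\le c_0\delta^2/(4C)$.

On $P_\pm$ we have $\Omega=(\pm R,-\lambda,\pm\lambda)$ and $W=(0,-Q\lambda,\pm Q\lambda)$. Since $Sx_i^\pm\in P_\pm$, it follows that $Fx_i^\pm=u_i^\pm$.

**Step 4: the second inequality in (2).** Let $(h,g)$ be a graph difference of $F$. Split $h=y+\xi$, where $y$ lies in the $(t,w)$ coordinates and $\xi$ in the $\lambda$ coordinates. The corresponding arguments of $\Omega$ and $W$ differ by $y+\varepsilon\xi$. Write $\Delta\Omega$ and $\Delta W$ for the differences of their values.

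Since $\Omega$ preserves the $(t,w)$ coordinates,

$$g=y+\varepsilon Z,\qquad Z=-\delta y+(1-\varepsilon\delta)(\Delta\Omega)_\lambda-S\,\Delta W,\qquad\|Z\|\le3C\|h\|.$$

Apply (9) to the increment $y$, and the Lipschitz bound to the increment $\varepsilon\xi$. This gives

$$\langle Z,y\rangle=-\delta\|y\|^2-\langle\Delta W,y\rangle\le-\tfrac\delta2\|y\|^2+C\|\xi\|\|y\|.$$

Using Young's inequality in the last line,

$$\begin{aligned}
\langle h-g,g+\kappa h\rangle&=\kappa\|\xi\|^2-\varepsilon(1+\kappa)\langle Z,y\rangle+\varepsilon(1-\kappa)\langle Z,\xi\rangle-\varepsilon^2\|Z\|^2\\
&\ge\kappa\|\xi\|^2+\tfrac{\varepsilon\delta}2\|y\|^2-4(1+\kappa)C\varepsilon\|\xi\|\|h\|-9C^2\varepsilon^2\|h\|^2\\
&\ge\Big[\tfrac12\min(\kappa,\varepsilon\delta)-\Big(9+\tfrac{8(1+\kappa)^2}{\kappa}\Big)C^2\varepsilon^2\Big]\|h\|^2.
\end{aligned}$$

This is nonnegative if $\varepsilon\le c_\kappa\delta/C^2$, for a constant $c_\kappa>0$ depending only on $\kappa$. Because $C\le2^{O(1/\delta)}$, all our conditions on $\varepsilon$ follow from $\varepsilon\le2^{-K/\delta}$ for a suitable $K=K(\kappa)$. ∎

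### 5.4 Conclusion

**Proof of Theorem 2(a).** We use two published facts.

* The cone of copositive $5\times5$ matrices is not a spectrahedral shadow (Bodirsky, Kummer and Thom [12]).
* The closure of a spectrahedral shadow is a spectrahedral shadow (Gouveia and Netzer [13]).

Since $\operatorname{Int}_{10}$ is a projection of $\operatorname{Int}_N$, it suffices to treat $N=10$. Suppose $\operatorname{Int}_{10}(\mathcal Q)$ is a spectrahedral shadow. Intersect it with the equations (4) for $n=5$, and take the image under $\Pi$. The result $\mathcal S$ is a spectrahedral shadow, invariant under positive scaling. By Lemma 7, its elements are copositive.

Let $P$ be strictly copositive, scaled so that $\|P\|\le1/2$. For small $\delta$, the matrix $Q=P-\delta I-\delta R^2\mathbf 1\mathbf 1^T$ satisfies the hypotheses of Proposition 8. By (6), $4\varepsilon P\in\mathcal S$ for small $\varepsilon$, and so $P\in\mathcal S$. The closure of $\mathcal S$ is therefore the whole copositive cone, a contradiction. ∎

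**Proof of Theorem 2(b).** Let a graph on $n$ vertices have adjacency matrix $H$ and independence number $s$. Given an integer $1\le k\le n$, deciding whether $s<k$ is coNP-complete. The Motzkin–Straus theorem [14] states that $\min_{\lambda\in\Sigma}\lambda^T(I+H)\lambda=1/s$. Put

$$Q=\frac{(k-\frac12)(I+H)-\mathbf 1\mathbf 1^T}{2n^2},\qquad\delta=\frac1{8n^3(R^2+1)},\qquad\varepsilon=2^{-\lceil K\rceil/\delta}.$$

Then $\|Q\|\le1$. The data (5) are rational, have $O(n^3)$ bits per entry, and are computable in polynomial time.

If $s<k$, then $\min_\Sigma\lambda^TQ\lambda\ge1/(4n^3)\ge\delta$. By Proposition 8, the data are interpolable.

If $s\ge k$, then $\min_\Sigma\lambda^TQ\lambda\le-1/(4n^3)$. By (6), $\Pi$ is not copositive. By Lemma 7, the data are not interpolable. ∎

## 6. Scope

Theorem 1 concerns the contraction factor as defined in [1], that is, the Lipschitz constant. We do not claim that the supremum defining $\rho$ is always attained. Bounds on the distance to a fixed point can be smaller, since at a fixed point several calls may occur at the same place. Theorem 2 leaves open whether semidefinite interpolation conditions exist for $3\le N\le9$.
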